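\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

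\title{A short proof of the compactness theorem for equi-coercive vectorial energies with non-uniformly bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane, Casado-D\'iaz, Luna-Laynez and Pallares-Mart\'in showed that equi-coercive nonlinear energies on $W^{1,p}(\Om)^M$, $\Om\subset\RR^N$, have a strongly local $\Gamma$-limit on regular functions when their coefficients are bounded in $L^r(\Om)$, with $r>(N-1)/p$ if $p\le N-1$ and $r=1$ otherwise. We give a simpler proof under the same assumptions. Composing an ordinary cut-off function with a map which collapses the coordinate hyperplanes where the coefficients are large, we obtain a cut-off function around any compact set, which depends only on the coefficients. It follows that the limit energy is additive on dyadic cubes, and this yields its density. No pointwise comparison of limit measures is needed, and one argument covers both ranges of $p$ and all boundary conditions.
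\end{abstract}

\section{Introduction}
This note is concerned with the limit, as $n\to\infty$, of the energies
\begin{equation}\label{Fn}
\F_n(v):=\int_\Om F_n(x,Dv)\,dx,\qquad v\in W^{1,p}(\Om)^M,
\end{equation}
where $\Om\subset\RR^N$ is open and bounded, $N\ge2$, $M\ge1$ and $1<p<\infty$. The densities need not be convex, coercivity is only required in integral form, and the growth of $F_n$ is governed by a weight $a_n$ which is not bounded in $L^\infty(\Om)$. The question is whether the limit is still an integral of a function of $x$ and $Dv$.

For uniformly bounded coefficients a positive answer belongs to the classical theory of $\Gamma$-convergence \cite{Dal}. In the scalar case it extends to equi-integrable weights by the works of Carbone, Sbordone \cite{CaSb} and Buttazzo, Dal Maso \cite{BuDa}, and for $p>N-1$ the maximum principle allows one to go further \cite{BrCa13}. In general a bound in $L^1(\Om)$ is not enough, since stiff fibers may produce nonlocal terms \cite{BeBo}. For linear systems, Briane and Casado-D\'iaz \cite{BrCa16} ruled out such effects under a bound in $L^r(\Om)$, with $r>(N-1)/2$ if $N>2$ and $r=1$ if $N=2$. The nonlinear vectorial theorem is due to Briane, Casado-D\'iaz, Luna-Laynez and Pallares-Mart\'in \cite{BCLP}. It consists of the convergence of the energy densities of asymptotic minimizers (Theorem~\ref{thm1} below) and of a $\Gamma$-convergence result (Theorem~\ref{thm2}).

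The only proof we know is that of \cite{BCLP}. It starts from a selection lemma of \cite{BrCa16}, which provides sets of spheres on which a given weakly convergent sequence converges uniformly with respect to the radius. Two radial cut-off functions built on these sets, and a perturbation lemma proved separately in the two ranges of $p$, lead by differentiation of measures to pointwise inequalities between the limits of $F_n(\cdot,Du_n)$, $F_n(\cdot,Dv_n)$, $|Du_n|^p$ and $|Dv_n|^p$. These inequalities are then extended up to the boundary.

The proof below uses none of these results. Given a smooth cut-off function $\psi$, we replace it by $\psi\circ\Phi_n$, where $\Phi_n$ is close to the identity and its $i$-th component has zero derivative on the hyperplanes $\{x_i=t\}$ where $a_n$ is large (Lemma~\ref{lem:cutoff}). This takes only Chebyshev's inequality and Sobolev's inequality in $\RR^{N-1}$. Since $\psi$ is arbitrary, a sequence of bounded energy can be cut along the boundary of a general open set at no cost in the limit (Lemma~\ref{lem:cut}). Hence the limit energy is the same with or without Dirichlet conditions. It is subadditive in the first case and superadditive in the second, so it is additive on dyadic cubes, and the Radon--Nikodym theorem gives its density.

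Several ideas are borrowed. The gain of one dimension through a cut-off function which varies only across selected hypersurfaces comes from \cite{BrCa16,BCLP}. Quantitative versions on spheres are due to Bella, Sch\"affner \cite{BeSc} and, in convex homogenization, to Ruf, Sch\"affner \cite{RuSc}. Those cut-off functions are radial and are adapted to the functions being cut. Recovering a density from Dirichlet problems goes back to \cite{DMMo,BFM}, and replacing the limit gradient by an arbitrary matrix field is a device used in \cite{BFL}. The passage from separate convexity to a Lipschitz bound (see \cite{Mar}) and the iteration behind our interior estimate (compare \cite{GiGi}) are classical.

\subsection*{Notations}
\begin{itemize}
\item We often write $F_n(\xi)$ for $F_n(x,\xi)$ and omit $dx$ in integrals. The characteristic function of a set $S$ is $\one_S$. Functions of $W^{1,p}_0(\om)^M$ are extended by zero.
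\item $\M(\om)$ is the space of finite Radon measures on $\om$, in duality with $C_0(\om)$. The density of the part of $\zeta$ which is absolutely continuous with respect to $\mu$ is written $\zeta^\mu$.
\item For $K$ compact and $\om$ open and bounded, we set
\[
K^\delta:=\{x:\dist(x,K)<\delta\},\qquad \om_s:=\{x\in\om:\dist(x,\partial\om)>s\}.
\]
The sets $\partial\om_s$, $s>0$, are pairwise disjoint, so a locally finite measure on $\om$ charges at most countably many of them.
\item $C$ is a positive constant, independent of $n$, whose value may change.
\end{itemize}

\begin{definition}
For functionals $J_n:X\to[0,\infty]$ on a metric space $X$, set
\[
J^-(v):=\inf\big\{\liminf_n J_n(v_n):v_n\to v\big\},\qquad
J^+(v):=\inf\big\{\limsup_n J_n(v_n):v_n\to v\big\}.
\]
We say that $J_n$ $\Gamma$-converges to $J$ in $W\subset X$ if $J^-=J^+=J$ on $W$.
\end{definition}

We use the following general facts \cite[Chapters 6 and 8]{Dal}. Both infima are attained, and $J^-$ is lower semicontinuous. If $X$ is separable, then $J^-=J^+$ along a subsequence, and further extraction does not change this common value. We also use the Gagliardo--Nirenberg form of Sobolev's inequality \cite{Nir}: if $p<q\le\infty$ and $\theta:=d\,(1/p-1/q)<1$, then
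\begin{equation}\label{GN}
\|w\|_{L^q(\RR^d)}\le C\,\|w\|_{L^p(\RR^d)}^{1-\theta}\|Dw\|_{L^p(\RR^d)}^{\theta},\qquad\forall\,w\in W^{1,p}(\RR^d)^M.
\end{equation}

\section{Statement of the results and examples}
\subsection{The main results}
The assumptions are those of \cite{BCLP}, and they hold throughout. The $F_n:\Om\times\RR^{M\times N}\to[0,\infty)$ are Carath\'eodory functions with $F_n(\cdot,0)=0$, subject to the following conditions.
\begin{itemize}
\item For some $\alpha>0$ and $\beta\in\RR$,
\begin{equation}\label{H1}
\int_\Om F_n(Du)\ge\alpha\int_\Om|Du|^p+\beta,\qquad\forall\,u\in W^{1,p}_0(\Om)^M.
\end{equation}
\item There are $\gamma>0$ and nonnegative functions $h_n$, bounded in $L^1(\Om)$, and $a_n$, bounded in $L^r(\Om)$, where
\begin{equation}\label{H2}
\frac{N-1}{p}<r<\infty\ \text{ if }p\le N-1,\qquad r=1\ \text{ if }p>N-1,
\end{equation}
such that a.e. in $\Om$, for all $\xi,\eta\in\RR^{M\times N}$ and $t\in[0,1]$,
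\begin{gather}
|F_n(\xi)-F_n(\eta)|\le\big(h_n+F_n(\xi)+F_n(\eta)+|\xi|^p+|\eta|^p\big)^{\frac{p-1}p}a_n^{\frac1p}\,|\xi-\eta|,\label{H3}\\
F_n(t\xi)\le h_n+\gamma F_n(\xi).\label{H4}
\end{gather}
\end{itemize}
As in \cite{BCLP}, we suppose that $a_n^r\wsto A$ and $h_n\wsto h$ in $\M(\Om)$. To state the two cases together, put
\[
\begin{array}{llll}
q:=\dfrac{pr}{r-1},\quad&\nu:=\text{Lebesgue measure},\quad& b:=(A^\nu)^{1/r},\quad&\text{if }p\le N-1,\\[3mm]
q:=\infty,&\nu:=A,& b:=1,&\text{if }p>N-1.
\end{array}
\]
In both cases \eqref{GN} applies with $d=N-1$ and
\[
\theta=\frac{N-1}{pr}\in(0,1).
\]

\begin{theorem}\label{thm1}
There are a subsequence, not relabeled, and a Borel function $F:\Om\times\RR^{M\times N}\to[0,\infty)$ with $F(\cdot,0)=0$ which have the following properties. For $\nu$-a.e. $x$ and all $\xi,\eta$,
\begin{equation}\label{LipF}
|F(x,\xi)-F(x,\eta)|\le C\big(h^\nu+b\,|\xi|^p+b\,|\eta|^p\big)^{\frac{p-1}p}\,b^{\frac1p}\,|\xi-\eta|.
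\end{equation}
Let $\om\subset\Om$ be open and let $u_n\wto u$ in $W^{1,p}(\om)^M$, where $u\in W^{1,q}(\om)^M$ if $p\le N-1$ and $u\in C^1(\om)^M$ if $p>N-1$. Assume that $\int_\om F_n(Du_n)$ has a finite limit and that
\begin{equation}\label{min}
\lim_n\int_\om F_n(Du_n)\le\liminf_n\int_\om F_n(Dw_n)\quad\text{whenever }w_n-u_n\wto0\text{ in }W^{1,p}_0(\om)^M.
\end{equation}
Then $F_n(\cdot,Du_n)\wsto F(\cdot,Du)\,\nu$ in $\M(\om)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\om\Subset\Om$ be open with $\nu(\partial\om)=0$, and let $V\subset W^{1,p}(\om)^M$ satisfy $V+W^{1,p}_0(\om)^M\subset V$. Endow $V$ with the distance of $L^p(\om)^M$. Along the subsequence of Theorem~\ref{thm1}, the functionals $v\in V\mapsto\int_\om F_n(Dv)$ $\Gamma$-converge to
\[
v\mapsto\int_\om F(x,Dv)\,d\nu
\]
in $V\cap W^{1,q}(\om)^M$ if $p\le N-1$, and in $V\cap C^1(\overline\om)^M$ if $p>N-1$.
\end{theorem}

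\begin{remark}
These are Theorems 2.2 and 2.3 of \cite{BCLP}, in the numbering of the arXiv version. Estimate \eqref{LipF} implies the one stated there, whose bracket contains further nonnegative terms. For $p>N-1$ the limit in \cite[Theorem 2.3]{BCLP} is printed with $dx$, but the introduction and the proof of that paper show that $dA$ is meant.
\end{remark}

\subsection{Auxiliary lemmas}
We work with the weak limit $m$ of the weights $a_n$ themselves. If $r>1$, we extract a subsequence such that $a_n\wto a$ in $L^r(\Om)$, with $a\ge0$ a Borel function; then $a^r\,dx\le A$ by lower semicontinuity. If $r=1$, we put $a:=1$. In both cases
\begin{equation}\label{m}
a_n\wsto m:=a\,\nu,\qquad a\le b\quad\text{and}\quad a\,h^m\le h^\nu\quad\nu\text{-a.e.},
\end{equation}
the last inequality because $h^m m\le h$.

We call an open set $\om$ \emph{admissible} if $\om\Subset\Om$ and $m(\partial\om)=0$. We call a Borel field $G:\om\to\RR^{M\times N}$ \emph{regular} if it belongs to $L^q$ when $r>1$, and if it is bounded and continuous at $m$-a.e. point when $r=1$. Regular fields form a vector space. For $\om$ admissible and $G$ regular,
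\begin{equation}\label{norm}
\lim_n\int_\om a_n|G|^p=\int_\om|G|^p\,dm=:\|G\|^p.
\end{equation}
Indeed, if $r>1$, then $|G|^p\in L^{r/(r-1)}(\om)$. If $r=1$, then $\one_\om|G|^p$ is bounded, compactly supported in $\Om$ and continuous $m$-a.e., and such functions may be used to test the weak-$*$ convergence of positive measures \cite[Proposition 1.62]{AFP}. From here on the two ranges of $p$ are treated together.

For $\om$ admissible and $G$ regular, define
\[
E^-(G,\om):=\min\Big\{\liminf_n\int_\om F_n(G+Dz_n):\ z_n\in W^{1,p}_0(\om)^M,\ z_n\to0\text{ in }L^p(\om)^M\Big\},
\]
and define $E^+(G,\om)$ in the same way with $\limsup$. Both theorems are consequences of the next statement.

\begin{proposition}\label{prop}
There are a subsequence and a Borel function $f\ge0$ with $f(\cdot,0)=0$ and
\begin{equation}\label{Lipf}
|f(x,\xi)-f(x,\eta)|\le C\big(h^m(x)+|\xi|^p+|\eta|^p\big)^{\frac{p-1}p}|\xi-\eta|,
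\end{equation}
such that for every admissible $\om$ and every regular $G$,
\begin{equation}\label{rep}
E^-(G,\om)=E^+(G,\om)=\int_\om f(x,G)\,dm.
\end{equation}
\end{proposition}

The first lemma puts the assumptions in a convenient form.

\begin{lemma}\label{lem:elem}
We have $a_n\ge1/C$ a.e. in $\Om$. For all $\xi,\eta\in\RR^{M\times N}$, $\ep\in(0,1]$ and $t\in[0,1]$,
\begin{gather}
|F_n(\xi)-F_n(\eta)|\le\ep\big(h_n+F_n(\eta)+|\eta|^p\big)+C\ep^{1-p}a_n|\xi-\eta|^p,\label{Y}\\
F_n(\xi)\le\tfrac\alpha2|\xi|^p+C\big(h_n+F_n(\eta)+a_n|\xi-t\eta|^p\big).\label{S}
\end{gather}
If $\om$ is admissible, $G$ is regular, $z\in W^{1,p}(\om)^M$, and $\ph:\om\to[0,1]$ is a Lipschitz function such that $\ph z\in W^{1,p}_0(\om)^M$, then
\begin{equation}\label{G}
\int_\om|D(\ph z)|^p\le C+C\int_\om\big(F_n(G+Dz)+a_n|G|^p+a_n|z|^p|\nabla\ph|^p\big).
\end{equation}
The constants depend only on the data in \eqref{H1}--\eqref{H4}.
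\end{lemma}

In particular, \eqref{Y} with $\eta=0$ and \eqref{norm} give
\begin{equation}\label{growth}
E^+(G,\om)\le\limsup_n\int_\om F_n(G)\le\ep\,h(\overline\om)+C\ep^{1-p}\|G\|^p,\qquad\forall\,\ep\in(0,1].
\end{equation}
The second lemma allows us to cut a sequence along the boundary of an open set.

\begin{lemma}\label{lem:cut}
Let $\om$ be admissible and $G$ regular. Let $z_n\in W^{1,p}(\om)^M$ tend to $0$ in $L^p(\om)^M$, with $\int_\om F_n(G+Dz_n)$ bounded. Then there are a subsequence and a locally finite measure $\lambda$ on $\om$ with the following property. For every open $U\Subset\om$ with $\lambda(\partial U)=0$, there are functions $\tilde z_n$, each vanishing near $\partial U$, such that
\begin{gather}
\tilde z_n-z_n\to0\quad\text{and}\quad\one_U\tilde z_n\wto0\quad\text{in }W^{1,p}_0(\om)^M,\label{cut1}\\
F_n(G+D\tilde z_n)-F_n(G+Dz_n)\to0\quad\text{in }L^1(\om).\label{cut2}
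\end{gather}
\end{lemma}

\begin{corollary}\label{cor}
The value $E^-(G,\om)$ is unchanged if $W^{1,p}_0(\om)^M$ is replaced by $W^{1,p}(\om)^M$ in its definition.
\end{corollary}

Lemma~\ref{lem:cut} rests on the following construction, which is where the condition $pr>N-1$ enters.

\begin{lemma}\label{lem:cutoff}
Let $K$ be compact and $\delta\in(0,1]$, with $K^\delta\subset\Om$. For each $n$ there is a Lipschitz function $\ph_n:\RR^N\to[0,1]$, equal to $1$ near $K$ and compactly supported in $K^\delta$, such that
\begin{equation}\label{key}
\int_{K^\delta}a_n|z|^p|\nabla\ph_n|^p\le C\,\delta^{-2p-1}\,\|z\|_{L^p(K^\delta)}^{p(1-\theta)}\,\|z\|_{W^{1,p}(K^\delta)}^{p\theta},\qquad\forall\,z\in W^{1,p}(K^\delta)^M,
\end{equation}
where $C$ is independent of $n$, $K$, $\delta$ and $z$.
\end{lemma}

\subsection{Examples}
Applications to hyper-elasticity can be found in \cite{BCLP}. The two examples below are not used later. They explain two steps of our proof which have no counterpart in \cite{BCLP}.

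\subsubsection*{Example 1}
Let $M=N$ and $F_n(x,\xi):=g_n(x)\,|(\xi+\xi^T)/2|^p$, with $g_n\ge1$ bounded in $L^r(\Om)$. The assumptions hold with $h_n=0$ and $a_n=p^pg_n$, and \eqref{H1} follows from Korn's inequality. There is no pointwise coercivity. In such a situation \eqref{H1} does not directly bound the gradients of a sequence without boundary conditions, although the lower bound in Theorem~\ref{thm2} concerns all sequences converging in $L^p$. This is why the proof of Lemma~\ref{lem:cut} begins with an interior estimate.

\subsubsection*{Example 2}
Let $M=1$ and $F_n(x,\xi):=\big((|\xi|-g(x))^+\big)^p$, where $g\in L^p(\Om)$ is nonnegative, continuous and unbounded. The assumptions hold with $h_n=0$, $a_n=p^p$, $\alpha=2^{1-p}$ and $\beta=-\int_\Om g^p$. For any $L>0$, on a ball where $g\ge L$, the functions $u_n:=L\dist(x_1,n^{-1}\ZZ)$ tend weakly to $0$ and have zero energy, while $|Du_n|=L$. So when $\beta<0$, the pointwise bound on the limit of $|Du_n|^p$ in \cite[Lemma 2.5]{BCLP} need not hold with a constant depending only on the data. We use no such bound, and derive \eqref{Lipf} from separate convexity.

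\section{Proof of the results}
\subsection{Proof of the main results}

\noindent{\bf Proof of Proposition~\ref{prop}.}
We obtain \eqref{rep} for piecewise constant fields, then prove \eqref{Lipf}, and conclude by density.

\step{First}{Piecewise constant fields.}
Let $U_1,\dots,U_k$ be disjoint admissible subsets of an admissible set $\om$, and let $G$ be a regular field on $\om$ which vanishes a.e. outside their union. Then
\begin{equation}\label{add}
\sum_jE^-(G,U_j)\le E^-(G,\om)\le E^+(G,\om)\le\sum_jE^+(G,U_j).
\end{equation}
For the first inequality, restrict a competing sequence to each $U_j$ and apply Corollary~\ref{cor}. For the last one, add up optimal sequences for the $U_j$ and use $F_n(0)=0$.

Put $\sigma:=m+h$. Only countably many hyperplanes $\{x_i=t\}$ are charged by $\sigma$, so after a translation we may assume that those with $t$ dyadic are $\sigma$-null. By a \emph{cube} we mean an open dyadic cube $Q\Subset\Om$; cubes are admissible. Up to a $\sigma$-null set, each open subset of $\Om$ is a countable disjoint union of cubes. Hence an inequality between finite measures which are absolutely continuous with respect to $\sigma$ holds as soon as it holds on cubes.

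By $\Gamma$-compactness and a diagonal argument, we fix a subsequence such that
\[
E^-(\xi,Q)=E^+(\xi,Q)=:E(\xi,Q)\quad\text{for all cubes }Q\text{ and all }\xi\in\QQ^{M\times N}.
\]
By \eqref{add}, $E(\xi,\cdot)$ is additive under dyadic subdivision, and by \eqref{growth} we have $0\le E(\xi,Q)\le C(1+|\xi|^p)\,\sigma(Q)$. Thus $\one_Q\mapsto E(\xi,Q)$ extends to a continuous linear form on $L^1(\Om,\sigma)$, so that $E(\xi,Q)=\mu_\xi(Q)$ for a finite measure $\mu_\xi\ll\sigma$. Again by \eqref{growth},
\[
0\le\mu_\xi\le\ep\,h+C\ep^{1-p}|\xi|^p\,m,\qquad\forall\,\ep\in(0,1].
\]
Letting $\ep\to0$ on $m$-null sets shows that $\mu_\xi\ll m$. We write $\mu_\xi=f(\cdot,\xi)\,m$ with $f(\cdot,\xi)$ Borel. For $m$-a.e. $x$,
\begin{equation}\label{fbound}
0\le f(x,\xi)\le\ep\,h^m(x)+C\ep^{1-p}|\xi|^p,\qquad\forall\,\xi\in\QQ^{M\times N},\ \forall\,\ep\in(0,1],
\end{equation}
and in particular $f(x,0)=0$.

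Call \emph{step field} on $\om$ a finite sum $\sum_j\xi_j\one_{Q_j}$, with $\xi_j\in\QQ^{M\times N}$ and disjoint cubes $Q_j\subset\om$. Step fields are regular, and \eqref{add} gives \eqref{rep} for each of them.

\step{Second}{Proof of \eqref{Lipf}.}
Fix a cube $Q$, a matrix $\xi\in\QQ^{M\times N}$, and $\rho:=c\otimes e_i$, where $c\in\QQ^M$ and $e_i$ is a coordinate vector of $\RR^N$. The functions $v_k:=c\,\dist(x_i,2^{-k}\ZZ)$ tend uniformly to $0$, and $Dv_k$ equals $\rho$ or $-\rho$ on each cube of side $2^{-k-1}$. Consider $J_n(v):=\int_QF_n(\xi+Dv)$ on $W^{1,p}(Q)^M$ with the $L^p$ distance. By Corollary~\ref{cor} and the first step, $J^-(v)=\int_Qf(x,\xi+Dv)\,dm$ for $v=0$ and for $v=\pm v_k$. Since $J^-$ is lower semicontinuous,
\[
2\int_Qf(x,\xi)\,dm\le\liminf_k\big(J^-(v_k)+J^-(-v_k)\big)=\int_Q\big(f(x,\xi+\rho)+f(x,\xi-\rho)\big)\,dm.
\]
The cube is arbitrary and there are countably many pairs $(\xi,\rho)$. So outside an $m$-null Borel set, \eqref{fbound} holds, $h^m(x)$ is finite, and $f(x,\cdot)$ is midpoint convex on $\QQ^{M\times N}$ in each entry separately. Its difference quotients in each entry are then nondecreasing, because finitely many rationals always lie in an arithmetic progression.

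Fix such a point $x$ and rational matrices $\xi\neq\eta$, and let $R$ be the largest modulus of their entries. Taking $\ep=R\,(h^m(x)+R^p)^{-1/p}$ in \eqref{fbound}, we find
\[
0\le f(x,\cdot)\le S:=CR\,\big(h^m(x)+R^p\big)^{\frac{p-1}p}
\]
on the rational matrices with entries in $[-2R,2R]$. In each entry, a difference quotient within $[-R,R]$ lies between those on $[-2R,-R]$ and on $[R,2R]$, so its modulus is at most $S/R$. Passing from $\xi$ to $\eta$ one entry at a time gives \eqref{Lipf}. We extend $f(x,\cdot)$ to $\RR^{M\times N}$ by continuity, and set $f(x,\cdot):=0$ on the exceptional set.

\step{Third}{Regular fields.}
Let $G,H$ be regular on an admissible set $\om$, and let $z_n$ be optimal for $E^\pm(H,\om)$. Integrate \eqref{Y} with $\xi=G+Dz_n$ and $\eta=H+Dz_n$, and bound $\int_\om|Dz_n|^p$ by \eqref{G} with the field $H$ and $\ph=1$. In view of \eqref{norm} and $a_n\ge1/C$, this gives
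\[
E^\pm(G,\om)\le(1+C\ep)\,E^\pm(H,\om)+C\ep\big(1+\|H\|^p\big)+C\ep^{1-p}\|G-H\|^p,\qquad\forall\,\ep\in(0,1].
\]
All terms are finite by \eqref{growth}, and $G$ and $H$ can be exchanged. Hence $E^\pm(\cdot,\om)$ are continuous on regular fields for the norm of $L^p(\om,m)$. So is $G\mapsto\int_\om f(x,G)\,dm$, by \eqref{Lipf} and H\"older's inequality. These three functionals agree on step fields, which are dense in $L^p(\om,m)^{M\times N}$. This proves \eqref{rep}.\qed

\bigskip
From now on we use the subsequence of Proposition~\ref{prop} and set $F:=a\,f$. Then $F(\cdot,\xi)\,\nu=f(\cdot,\xi)\,m$ and $F(\cdot,0)=0$, while \eqref{LipF} follows from \eqref{Lipf} and \eqref{m}.

\bigskip\noindent{\bf Proof of Theorem~\ref{thm2}.}
The set $\om$ is admissible, and $Dv$ is regular for $v$ as in the statement. If $v_n\to v$ in $V$, then Corollary~\ref{cor} with $z_n=v_n-v$ and \eqref{rep} give
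\[
\liminf_n\int_\om F_n(Dv_n)\ge E^-(Dv,\om)=\int_\om F(x,Dv)\,d\nu.
\]
If $z_n$ is optimal for $E^+(Dv,\om)$, then $v+z_n$ belongs to $V$ and tends to $v$, and by \eqref{rep} its energy tends to the same integral.\qed

\bigskip\noindent{\bf Proof of Theorem~\ref{thm1}.}
It is enough to identify the weak-$*$ limit $\mu$ of any convergent subsequence of $F_n(\cdot,Du_n)$. Both \eqref{rep} and \eqref{min} remain true along subsequences; for \eqref{min}, take $w_n=u_n$ at the missing indices.

Let $O\Subset\om$ be admissible. By Rellich's theorem, Lemma~\ref{lem:cut} applies in $O$ to $G=Du$ and $z_n=u_n-u$. Take $U=O_s$ with $(\lambda+m+\mu)(\partial U)=0$. By Corollary~\ref{cor},
\[
\mu(U)=\lim_n\int_UF_n(Du_n)\ge E^-(Du,U).
\]
For the opposite bound, let $y_n$ be optimal for $E^+(Du,U)$. By \eqref{G} with $\ph=1$, we have $y_n\wto0$ in $W^{1,p}_0(U)^M$. By \eqref{cut1}, the sequence
\[
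w_n:=u_n+(\tilde z_n-z_n)-\one_U\tilde z_n+y_n
\]
can be used in \eqref{min}. It equals $u+y_n$ in $U$, $u+\tilde z_n$ in $O\setminus U$, and $u_n$ elsewhere. So \eqref{min} and \eqref{cut2} yield
\[
0\le\liminf_n\int_\om\big(F_n(Dw_n)-F_n(Du_n)\big)\le E^+(Du,U)-\mu(U).
\]
By \eqref{rep} we conclude that $\mu(U)=\int_UF(x,Du)\,d\nu$, and letting $s\to0$ gives the same equality for $O$. Every open subset of $\om$ is an increasing union of such sets $O$. Therefore $\mu=F(\cdot,Du)\,\nu$.\qed

\subsection{Proof of the lemmas}

\noindent{\bf Proof of Lemma~\ref{lem:elem}.}
We may assume $\alpha\le1$. In \eqref{H3} we use Young's inequality $X^{\frac{p-1}p}Y^{\frac1p}\le\tau X+\tau^{1-p}Y$ with $\tau=2^{-p-1}\ep$, together with
\[
F_n(\xi)\le F_n(\eta)+|F_n(\xi)-F_n(\eta)|,\qquad|\xi|^p\le2^{p-1}\big(|\eta|^p+|\xi-\eta|^p\big).
\]
After absorbing one term in the left-hand side, we get
\begin{equation}\label{Y0}
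|F_n(\xi)-F_n(\eta)|\le\ep\big(h_n+F_n(\eta)+|\eta|^p\big)+\big(\ep+C\ep^{1-p}a_n\big)|\xi-\eta|^p.
\end{equation}
Given a ball $B\subset\Om$ and a unit vector $e\in\RR^M$, test \eqref{H1} with $u=L\dist(\cdot,\RR^N\setminus B)\,e$, for which $|Du|=L\one_B$. By \eqref{Y0} with $\eta=0$ and $\ep=\alpha/2$,
\[
\frac\alpha2\,L^p|B|+\beta\le\int_Bh_n+CL^p\int_Ba_n.
\]
Letting $L\to\infty$ gives $|B|\le C\int_Ba_n$ for every ball, so $a_n\ge1/C$ a.e. Now \eqref{Y} follows from \eqref{Y0}.

To get \eqref{S}, apply \eqref{Y} to $\xi$ and $t\eta$ with $\ep=2^{-p}\alpha$, and use \eqref{H4} and $|t\eta|^p\le2^{p-1}|\xi|^p+Ca_n|\xi-t\eta|^p$. To get \eqref{G}, test \eqref{H1} with $\ph z$, and apply \eqref{S} with $\xi=D(\ph z)$, $\eta=G+Dz$ and $t=\ph$, so that $\xi-t\eta=z\otimes\nabla\ph-\ph\,G$.\qed

\bigskip\noindent{\bf Proof of Lemma~\ref{lem:cutoff}.}
Extend $a_n$ by zero, and put $\Lambda:=\sup_n\int a_n^r$ and $P_{i,t}:=\{x_i=t\}$. By Chebyshev's inequality the sets
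\[
T_i:=\Big\{t\in\RR:\ \|a_n\|_{L^r(P_{i,t})}^r>8N\Lambda/\delta\Big\},\qquad i=1,\dots,N,
\]
have measure at most $\delta/(8N)$. The Lipschitz map $\Phi_n$ with components
\[
\Phi_{n,i}(x):=x_i-\big|T_i\cap(-\infty,x_i)\big|
\]
thus satisfies $|\Phi_n(x)-x|\le\delta/8$. Choose $\psi\in C_c^\infty(K^{\delta/2};[0,1])$ with $\psi=1$ on $K^{\delta/4}$ and $|\nabla\psi|\le C/\delta$, and set
\[
\ph_n:=\psi\circ\Phi_n.
\]
Then $\ph_n=1$ on $K^{\delta/8}$, its support lies in $K^{3\delta/4}$, and
\begin{equation}\label{dphi}
|\partial_i\ph_n(x)|\le C\delta^{-1}\,\one_{\RR\setminus T_i}(x_i)\quad\text{a.e.}
\end{equation}

Let $w:=\chi z\in W^{1,p}(\RR^N)^M$, where $\chi\in C_c^\infty(K^\delta;[0,1])$ equals $1$ on $K^{3\delta/4}$ and $|\nabla\chi|\le C/\delta$. For a.e. $t$, the restriction of $w$ to $P_{i,t}$ is of class $W^{1,p}$. We use in turn \eqref{dphi} with H\"older's inequality on $P_{i,t}$, inequality \eqref{GN} on $P_{i,t}$, and H\"older's inequality in $t$:
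\begin{align*}
\int_{K^\delta} a_n|z|^p|\partial_i\ph_n|^p
&\le C\delta^{-p}\int_{\RR\setminus T_i}\|a_n\|_{L^r(P_{i,t})}\,\|w\|_{L^q(P_{i,t})}^p\,dt\\
&\le C\delta^{-p-1}\int_\RR\|w\|_{L^p(P_{i,t})}^{p(1-\theta)}\,\|Dw\|_{L^p(P_{i,t})}^{p\theta}\,dt\\
&\le C\delta^{-p-1}\,\|w\|_{L^p(\RR^N)}^{p(1-\theta)}\,\|Dw\|_{L^p(\RR^N)}^{p\theta}.
\end{align*}
Since $|w|\le|z|$ and $\|Dw\|_{L^p(\RR^N)}\le C\delta^{-1}\|z\|_{W^{1,p}(K^\delta)}$, summing over $i$ gives \eqref{key}.\qed

\bigskip\noindent{\bf Proof of Lemma~\ref{lem:cut}.}
\step{First}{The sequence $z_n$ is bounded in $W^{1,p}_{\rm loc}(\om)^M$.}
Fix $n$ and put $Y_k:=1+\|z_n\|^p_{W^{1,p}(\om_{2^{-k}})}$ for $k\ge1$. Let $K$ be the closure of $\om_{2^{-k}}$ and $\delta=2^{-k-1}$, so that $K^\delta\subset\om_{2^{-k-1}}$. Inserting the function of Lemma~\ref{lem:cutoff} in \eqref{G}, we get
\[
Y_k\le C+C\,2^{(2p+1)k}\,Y_{k+1}^\theta\le L^k\,Y_{k+1}^\theta,
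\]
with $L>1$ independent of $k$ and $n$. Since $z_n\in W^{1,p}(\om)^M$, the sequence $(Y_k)_k$ is bounded. As $\theta<1$, iteration gives
\[
\log Y_k\le\log L\,\sum_{j\ge0}(k+j)\,\theta^j,
\]
and this bound is finite and independent of $n$.

\step{Second}{Cutting along $\partial U$.}
By the first step, the functions
\[
g_n:=h_n+F_n(G+Dz_n)+a_n|G|^p+|Dz_n|^p
\]
are bounded in $L^1_{\rm loc}(\om)$. Along a subsequence they converge, in duality with $C_c(\om)$, to a locally finite measure $\lambda$. Let $U\Subset\om$ be open with $\lambda(\partial U)=0$, and put $K:=\partial U$. Choose $\delta_n\in(0,1]$, with $K^{\delta_n}\Subset\om$, decreasing to $0$ so slowly that $\delta_n^{-2p-1}\|z_n\|_{L^p(\om)}^{p(1-\theta)}\to0$. Let $\ph_n$ be given by Lemma~\ref{lem:cutoff} for $K$ and $\delta_n$. Then
\begin{equation}\label{small}
\int_{K^{\delta_n}}\big(g_n+a_n|z_n|^p|\nabla\ph_n|^p\big)\to0.
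\end{equation}
Indeed, for every small $\delta$ the upper limit of the first term is at most $\lambda(\overline{K^\delta})$, which tends to $\lambda(K)=0$ as $\delta\to0$. The second term tends to $0$ by \eqref{key} and the first step.

Set $\tilde z_n:=(1-\ph_n)z_n$. This function vanishes near $\partial U$ and equals $z_n$ outside $K^{\delta_n}$. Apply \eqref{S} with $\xi=G+D\tilde z_n$, $\eta=G+Dz_n$ and $t=1-\ph_n$, so that $\xi-t\eta=\ph_nG-z_n\otimes\nabla\ph_n$. Since $a_n\ge1/C$, we obtain
\[
F_n(G+D\tilde z_n)+F_n(G+Dz_n)+|D(\ph_nz_n)|^p\le C\big(g_n+a_n|z_n|^p|\nabla\ph_n|^p\big).
\]
Together with \eqref{small}, this proves \eqref{cut2} and the first convergence in \eqref{cut1}. Finally, $\one_U\tilde z_n$ belongs to $W^{1,p}_0(\om)^M$, is bounded in this space by the first step and the convergence just proved, and tends to $0$ in $L^p(\om)^M$. This gives the second convergence in \eqref{cut1}.\qed

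\bigskip\noindent{\bf Proof of Corollary~\ref{cor}.}
Let $z_n\in W^{1,p}(\om)^M$ tend to $0$ in $L^p(\om)^M$, with $\ell:=\liminf_n\int_\om F_n(G+Dz_n)<\infty$. We must show that $E^-(G,\om)\le\ell$. Apply Lemma~\ref{lem:cut} to a subsequence whose energy tends to $\ell$, and take $U=\om_s$ with $(\lambda+m)(\partial U)=0$. The functions $\one_U\tilde z_n$, completed by $0$ at the missing indices, compete in the definition of $E^-(G,\om)$. By \eqref{cut2}, and \eqref{growth} for the regular field $\one_{\om\setminus U}G$,
\[
E^-(G,\om)\le\ell+\limsup_n\int_{\om\setminus U}F_n(G)\le\ell+\ep\,h(\overline\om)+C\ep^{1-p}\int_{\om\setminus\om_s}|G|^p\,dm.
\]
It remains to let $s\to0$ and then $\ep\to0$.\qed

\end{document}
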